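\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\dimh{\dim_{\mathcal{H}}}
\def\DS{\mathrm{DS}}
\def\N{\mathbb{N}}

\begin{document}
\title{\sc On full dimension spectra for continued fractions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chitanga, Lemmens and Nussbaum that continued fractions with digits in a submultiplicative sequence, such as the primes or the powers of an integer, have full dimension spectrum. To realise a dimension $s$ we accept digits for as long as one series of continuants converges at $s$. The construction is justified by two term-by-term estimates, both of which come from Euler's rule for continuants. The proof uses no transfer operators, pressure or measure constructions, and from dimension theory it needs only the definition of Hausdorff dimension. It also gives the Texan Conjecture without numerical work.
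\end{abstract}

\section{Introduction}
This paper concerns the size of sets of continued fractions with restricted digits. For $A\subseteq\N$ let $J_A$ consist of the numbers
\[
[x_1,x_2,x_3,\ldots]=\cfrac{1}{x_1+\cfrac{1}{x_2+\cfrac{1}{x_3+\cdots}}}
\]
all of whose digits $x_i$ lie in $A$, and write $\dimh$ for Hausdorff dimension. The {\em dimension spectrum} of $A$ is
\[
\DS(A)=\{\dimh(J_B)\colon B\subseteq A\}.
\]
It is contained in $[0,\dimh(J_A)]$, and is called {\em full} when it equals this interval.

Kesseb\"ohmer and Zhu \cite{KZ} settled the Texan Conjecture by proving that $\DS(\N)$ is full. Chousionis, Leykekhman and Urba\'nski \cite{CLU2} did the same for arithmetic progressions, the primes and the squares, and left open the case of the powers $P_q=\{q,q^2,\ldots\}$. Chitanga, Lemmens and Nussbaum resolved that case with the following result \cite[Theorem 1.1]{CLN}, which also covers the primes and many arithmetic progressions, see \cite[Corollary 1.2]{CLN}.

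\begin{theorem}\label{main}
Let $A$ consist of the integers $2\leq a_1<a_2<\ldots$, and suppose that $a_{n+m}\leq a_na_m$ whenever $m\geq n\geq 1$ and $m\geq 2$. Then $\DS(A)=[0,\dimh(J_A)]$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The hypothesis enters only through a tail inequality, so we prove the following criterion.

\begin{theorem}\label{tail}
Let $A$ consist of the integers $1\leq a_1<a_2<\ldots$, let $\ell\geq1$, and suppose that $\dimh(J_{\{a_1,\ldots,a_\ell\}})<s<\dimh(J_A)$. If
\begin{equation}\label{kakeya}
\sum_{j>k}\left(\frac{a_k}{a_j}\right)^{2s}\geq 1\qquad\mbox{for all }k>\ell,
\end{equation}
then $s\in\DS(A)$.
\end{theorem}

Three other known results follow in a few lines each. They are the Texan Conjecture, \cite[Theorem 1.4]{CLN} and \cite[Theorem 1.5(v)]{CLN}.

\begin{corollary}\label{cor} For $q\in\N$ put $P_q^*=\{1,q,q^2,\ldots\}$ and $M_q=\{1,2^q,3^q,\ldots\}$.
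\begin{enumerate}[(a)]
\item $\DS(\N)=[0,1]$.
\item $[0,\frac{\ln 2}{2\ln q}]\subseteq\DS(P_q^*)$ if $q\geq2$.
\item $\DS(M_q)$ has finitely many connected components, each a closed interval of positive length.
\end{enumerate}
\end{corollary}

Condition (\ref{kakeya}), and the greedy selection that goes with it, originate in Kakeya's work on subsums of a series \cite{Ka}. For dimension spectra, the idea of trading one digit for all later ones is due to Kesseb\"ohmer and Zhu \cite[Theorem 2.2]{KZ}, and a form of (\ref{kakeya}) with a distortion constant appears in \cite[Proposition 6.17]{CLU1}. The proof of Theorem \ref{main} in \cite{CLN} makes the trade by means of transfer operators. It relies on the existence, monotonicity and regularity of their positive eigenvectors, an estimate for $\dimh(J_{F\cup\{n\}})$, approximation by finite alphabets, and two lemmas on break points \cite[Theorems 1.6 and 2.4, Lemmas 2.3, 3.2 and 3.3]{CLN}. We keep from that proof the observation that submultiplicativity implies (\ref{kakeya}).

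The closest argument to ours is the recent one of Chousionis, Leykekhman and Urba\'nski for continued fractions in $\mathbb{R}^d$, $d\geq3$, see \cite[Lemma 4.1 and Proposition 4.5]{CLU3}. They accept a digit if the dimension stays at most $s$, and then consider the last rejected digit. Their tools are Bowen's formula, finite approximation, a pressure estimate for adding a late digit, and a comparison of pressures derived from an exact formula for the derivative of a word in which one digit varies. That reasoning can be carried over to the line, where it gives Theorem \ref{tail}. So we claim neither the criterion nor the greedy scheme as new.

What we change is the test for accepting a digit. We ask that the series
\[
Z_s(B)=\sum_{n=0}^\infty\,\sum_{w\in B^n}K(w)^{-2s}
\]
stay finite, where $K(w)$ is the denominator of $[w_1,\ldots,w_n]$. The construction then takes place at the single exponent $s$, and we never have to estimate how a dimension, a pressure or a spectral radius responds to a change of digits. Adding a digit is controlled by a geometric series. Replacing a digit is done term by term, in all positions at once, because $K(w)$ divided by the product of the digits is monotone. Hausdorff dimension enters only through one classical lemma, which we prove in the Appendix. Thus Sections 2--4 and the Appendix contain the whole proof of Theorem \ref{main}.

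\section{Preliminaries}
We collect here the textbook facts about continuants that we need, see \cite[Section 6.7]{GKP} and \cite[Chapter I]{Kh}. A {\em word over} $B\subseteq\N$ is a tuple $w=(w_1,\ldots,w_n)\in B^n$ with $n\geq0$, and $uv$ denotes the concatenation of $u$ and $v$. The empty word has $K=1$. All sums of positive terms are taken in $[0,\infty]$.

{\em Euler's rule} says that $K(w)$ is the sum of all products obtained from $w_1w_2\cdots w_n$ by deleting zero or more disjoint pairs of adjacent factors. For instance, $K(a,b,c)=abc+a+c$. Each digit occurs at most once in each product, so
\begin{equation}\label{mono}
\frac{K(w)}{w_1w_2\cdots w_n}\quad\mbox{is at least $1$ and is non-increasing in each digit.}
\end{equation}
The terms of $K(uv)$ in which the pair across the junction is not deleted add up to $K(u)K(v)$. The other terms add up to no more, as one sees by restoring that pair. Hence
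\begin{equation}\label{concat}
K(u)K(v)\leq K(uv)\leq 2K(u)K(v).
\end{equation}

The link between continuants and dimension goes back to Good \cite{Go} and Cusick \cite{Cu}; for infinite alphabets see Mauldin and Urba\'nski \cite[Theorem 3.15]{MU}. We use it in the following form, proved in the Appendix.

\begin{lemma}\label{dim}
Let $B\subseteq\N$ and $s>0$.
\begin{enumerate}[(i)]
\item If $Z_s(F)<\infty$ for every finite $F\subseteq B$, then $\dimh(J_B)\leq s$.
\item If $Z_s(B)=\infty$, then $\dimh(J_B)\geq s$.
\end{enumerate}
\end{lemma}

In particular, (i) shows that $Z_s(B)=\infty$ whenever $0<s<\dimh(J_B)$.

\section{Adding and replacing a digit}
The next lemma records what we learn when one further digit makes the series diverge.

\begin{lemma}\label{reject}
Let $s>0$, $a\in\N$ and $F\subseteq\{1,\ldots,a-1\}$, and suppose that $Z_s(F\cup\{a\})=\infty$.
\begin{enumerate}[(i)]
\item We have $Z_s(F)\geq a^{2s}$.
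\item If $T\subseteq\{a+1,a+2,\ldots\}$ and $\sum_{b\in T}(a/b)^{2s}\geq1$, then $Z_s(F\cup T)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each word over $F\cup\{a\}$ can be written in exactly one way as
\[
w=u_0\,a\,u_1\,a\cdots a\,u_m,
\]
where $m\geq0$ and $u_0,\ldots,u_m$ are possibly empty words over $F$. By (\ref{concat}) we have $K(w)\geq a^mK(u_0)\cdots K(u_m)$, so
\[
Z_s(F\cup\{a\})\leq\sum_{m=0}^\infty a^{-2sm}Z_s(F)^{m+1}.
\]
The right-hand side would be finite if $Z_s(F)<a^{2s}$. This proves (i).

Likewise, each word over $F\cup T$ can be written in exactly one way as
\[
v=u_0\,b_1\,u_1\,b_2\cdots b_m\,u_m,
\]
with $b_1,\ldots,b_m\in T$. As $b_i>a$, it follows from (\ref{mono}) that
\[
K(v)^{-2s}\geq K(w)^{-2s}\prod_{i=1}^m\left(\frac{a}{b_i}\right)^{2s}.
\]
Summing over $b_1,\ldots,b_m\in T$ gives at least $K(w)^{-2s}$. Summing next over $w$ gives $Z_s(F\cup T)\geq Z_s(F\cup\{a\})$, which proves (ii).
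\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tail}}
\begin{proof}[Proof of Theorem \ref{tail}]
Put $B_\ell=\{a_1,\ldots,a_\ell\}$. By Lemma \ref{dim} we have $Z_s(B_\ell)<\infty$ and $Z_s(A)=\infty$. For $k>\ell$ let $B_k=B_{k-1}\cup\{a_k\}$ if $Z_s(B_{k-1}\cup\{a_k\})<\infty$. Otherwise let $B_k=B_{k-1}$, and call $a_k$ {\em rejected}. Set $B=\bigcup_kB_k$. Every finite subset of $B$ lies in some $B_k$, so $\dimh(J_B)\leq s$ by Lemma \ref{dim}(i).

By Lemma \ref{dim}(ii) it remains to check that $Z_s(B)=\infty$. If no digit is rejected, then $B=A$ and we are done. If infinitely many are rejected, then Lemma \ref{reject}(i) gives $Z_s(B)\geq Z_s(B_{k-1})\geq a_k^{2s}$ for infinitely many $k$. Finally, if $a_k$ is the last rejected digit, then $B=B_{k-1}\cup\{a_j\colon j>k\}$, and Lemma \ref{reject}(ii) applies by (\ref{kakeya}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
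The sets $\{a_1\}$ and $A$ realise the two endpoints, so let $0<s<\dimh(J_A)$. By Lemma \ref{dim}(i) and (\ref{mono}),
\[
\infty=Z_s(A)\leq\sum_{n=0}^\infty\Bigl(\sum_{j\geq1}a_j^{-2s}\Bigr)^n,
\]
hence $\sum_ja_j^{-2s}\geq1$. For $k\geq2$ and $j\geq1$ the hypothesis, with $m=\max\{j,k\}$ and $n=\min\{j,k\}$, gives $a_{k+j}\leq a_ka_j$. Therefore
\[
\sum_{j\geq1}\left(\frac{a_k}{a_{k+j}}\right)^{2s}\geq\sum_{j\geq1}a_j^{-2s}\geq1\qquad\mbox{for all }k\geq 2,
\]
and Theorem \ref{tail} with $\ell=1$ shows that $s\in\DS(A)$.
\end{proof}

\section{The sets $\N$, $P_q^*$ and $M_q$: proof of Corollary \ref{cor}}
\begin{proof}[Proof of Corollary \ref{cor}]
(a) The set $J_\N$ consists of all irrationals in $(0,1)$, so it has dimension $1$. For $0<s<1$ and $k\geq2$,
\[
\sum_{j>k}\left(\frac kj\right)^{2s}\geq\sum_{j>k}\frac{k^2}{j(j+1)}=\frac{k^2}{k+1}>1.
\]
Now apply Theorem \ref{tail} with $\ell=1$.

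(b) Let $\sigma=\frac{\ln2}{2\ln q}\leq\frac12$. For $0<s\leq\sigma$ the sum in (\ref{kakeya}) equals $\sum_{j\geq1}q^{-2sj}\geq\sum_{j\geq 1}2^{-j}=1$. By Theorem \ref{tail} it therefore suffices to show that $\dimh(J_{P_q^*})\geq\sigma$. We have $K(w)\leq\prod_i(2w_i)$ by (\ref{concat}), and $\sum_{a\in P_q^*}(2a)^{-2\sigma}=2^{1-2\sigma}\geq1$. So $Z_\sigma(P_q^*)=\infty$, and Lemma \ref{dim}(ii) applies.

(c) Let $T=\{k^q\colon k>6q\}$. For $k>6q$ and $0<s\leq1$,
\[
\sum_{j>k}\left(\frac kj\right)^{2qs}\geq2\left(1+\frac2k\right)^{-2q}\geq2e^{-2/3}>1.
\]
Given $F\subseteq M_q\setminus T$, apply Theorem \ref{tail} to $F\cup T$ with $\ell=\max\{|F|,1\}$. This shows that $\DS(M_q)$ contains $[\dimh(J_F),\dimh(J_{F\cup T})]$, where $\dimh(\emptyset)=0$. Every subset of $M_q$ lies between $F$ and $F\cup T$ for some such $F$, so $\DS(M_q)$ is the union of these finitely many closed intervals. No component is a single point, since the dimension spectrum of an infinite subset of $\N$ has no isolated points \cite[Theorem 1.2]{CLU1}.
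\end{proof}

\section{Final remarks}
The proof stays close to Kakeya's. If $K(w)$ is replaced by the product of the digits, then $1/Z_s(F)$ becomes $\max\{0,1-\sum_{a\in F}a^{-2s}\}$, which is the remainder in a greedy expansion of $1$ as a subsum of $\sum_{a\in A}a^{-2s}$. Lemma \ref{reject} says that the true $1/Z_s(F)$ retains the two properties of this remainder that matter. It is at most the weight of a rejected digit, and it vanishes once that digit is replaced by later ones of at least the same total weight.

These estimates produce points of the spectrum, but not gaps. We have not reproved the results on gaps in \cite[Theorem 1.3 and Theorem 1.5(ii)--(iv)]{CLN}, nor the fullness of $\DS(M_q)$ for $2\leq q\leq5$. Their proofs in \cite{CLN} use computer-assisted bounds for particular dimensions, and it would be interesting to know how far those can be avoided.

\section{Appendix}
For a word $w$ of length $n\geq1$ define $\theta_w\colon[0,1]\to[0,1]$ by $\theta_w(x)=[w_1,\ldots,w_{n-1},w_n+x]$. The usual formulas for convergents give $|\theta_w'(x)|=(K(w)+xK(w_1,\ldots,w_{n-1}))^{-2}$. Also $K(w)^2\geq2^{n-1}$, by (\ref{concat}) and $K(a,b)\geq2$. Thus
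\begin{equation}\label{der}
(2K(w))^{-2}\leq|\theta_w'(x)|\leq K(w)^{-2}\leq2^{1-n}\qquad\mbox{for }x\in[0,1].
\end{equation}
We write $\mathcal{H}^s$ for $s$-dimensional Hausdorff measure. The covering arguments below are standard; compare \cite[Propositions 9.6 and 9.7]{Fa}.

\begin{proof}[Proof of Lemma \ref{dim}]
(i) Fix $n\geq1$ and a finite set $F\subseteq B$. Cutting the words of length $mn$ into $m$ blocks and using (\ref{concat}), we get
\[
\sum_{m=0}^\infty\Bigl(\sum_{w\in F^n}(2K(w))^{-2s}\Bigr)^m\leq Z_s(F)<\infty.
\]
So the inner sum is less than $1$. As $F$ is arbitrary, $\sum_{w\in B^n}K(w)^{-2s}\leq4^s$. The intervals $\theta_w([0,1])$, $w\in B^n$, cover $J_B$, and by (\ref{der}) their lengths are at most $K(w)^{-2}\leq2^{1-n}$. Letting $n\to\infty$ gives $\mathcal{H}^s(J_B)\leq4^s$.

(ii) Let $0<t<s$. For $w\in B^n$ we have $K(w)^{-2s}\leq2^{(1-n)(s-t)}K(w)^{-2t}$. Since $Z_s(B)=\infty$, the sums $\sum_{w\in B^n}K(w)^{-2t}$ cannot be bounded in $n$. Hence there are $n\geq1$ and a finite set $W\subseteq B^n$ with
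\begin{equation}\label{W}
\sum_{w\in W}(2K(w))^{-2t}\geq1.
\end{equation}
Each term is less than $1$, so $W$ has at least two elements. Let $E\subseteq J_B$ be the compact set of numbers whose expansion is an infinite concatenation of words in $W$. It is the union of the compact pieces $\theta_w(E)$, $w\in W$. These are disjoint by uniqueness of expansions, so their mutual distances are at least some $\delta>0$.

We show by induction on $N$ that $\sum_i(\operatorname{diam}U_i)^t\geq\delta^t$ whenever $E$ is the union of nonempty sets $U_1,\ldots,U_N$. This is clear if some $U_i$ meets two pieces, as happens when $N=1$. Otherwise each $U_i$ lies in one piece, and each piece contains fewer than $N$ of them. The preimages under $\theta_w$ of those in $\theta_w(E)$ have union $E$. By the induction hypothesis and (\ref{der}), the sets in $\theta_w(E)$ therefore contribute at least $(2K(w))^{-2t}\delta^t$ to the sum. Adding over $w\in W$ and using (\ref{W}) completes the induction.

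Hausdorff measure can be computed with open covers, and $E$ is compact, so $\mathcal{H}^t(E)\geq\delta^t>0$. Thus $\dimh(J_B)\geq t$ for every $0<t<s$.
\end{proof}

\end{document}
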